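# The Sharp Law of Near-Isotropic Contraction under Randomized Compiling

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized compiling (RC) turns gate errors into Pauli noise, which may still tilt the generalized Bloch vector of a state. Tang *et al.* recently considered $n$ layers of independent, isotropic coherent errors of strength $\theta$ on $N$ qubits, and bounded the angle between the RC channel and the depolarizing direction by $O(\theta^2\sqrt{nN})$. Here we determine this angle. For weak errors of infidelity $\epsilon\le\theta^2$ per layer, its tangent concentrates at $[\exp(2n\epsilon^2/4^N)-1]^{1/2}\approx\epsilon\sqrt{2n}/2^N$, with matching upper and lower bounds. The law holds for every ideal circuit, Clifford or not. The exponential suppression persists for incoherent errors, for all input states simultaneously, and under arbitrary correlations between layers. We also prove that no circuit of subexponential size and constant fidelity achieves such suppression for local noise, which makes the "dephasing wall" a rigorous channel-level bound.

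## I. Introduction

How much an error harms a computation depends on its structure as well as its size. Global depolarizing noise is the most benign case, because one rescaling removes its bias from every observable. RC [2] guarantees only Pauli noise, so the distance between the two is of practical interest.

Most results on this question rely on randomness in the gates. Random circuits with $L$ local errors of rate $\epsilon$ produce output distributions within relative error $O(\epsilon\sqrt L)$ of white noise [3]. Channel-level versions appear in Refs. [4,5], and additional entangling twirls bring certain errors exponentially close to white noise [5]. Structured circuits can be far from it [6]. Correlated noise in twirled Clifford circuits is studied in Ref. [7].

Tang *et al.* [1] instead placed the randomness in the orientation of the errors. They introduced a channel angle $\theta_{\rm ch}$ in the generalized Bloch vector (GBV) representation. For independent isotropic coherent errors of strengths $\theta_j$, they proved that with probability at least $1-\delta$,

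$$
\tan\theta_{\rm ch}\le e^t(e^t-1),\qquad t^2=\tfrac12\log\frac{2(4^N-1)}{\delta}\sum_{j=1}^n(\log\cos2\theta_j)^2. \tag{1}
$$

To our knowledge, this is the best available bound for their model. It grows with $N$, has no matching lower bound, and requires the twirled layers to be independent and diagonal in a common basis.

Here we show that the true angle falls as $2^{-N}$, and we find its constant. The upper bounds need neither a common basis, nor independence, nor coherent errors. Section II presents these results. Section III treats finite sampling and local noise, and Sec. IV concludes. All proofs are in the appendices.

## II. RC anisotropy in the GBV representation

### A. Channel and state angles

Let $N\ge2$, $d=2^N$, $D=d^2-1$ and $\operatorname{tr}=\operatorname{Tr}/d$. The GBV of a state $\rho$ has components $r_a=\operatorname{Tr}(\rho\Gamma_a)$, where $\Gamma_1,\dots,\Gamma_D$ are the nonidentity Pauli operators. Its length is at most $\sqrt{d-1}$, with equality for pure states. We write $\|\cdot\|$ for the spectral norm and $\|A\|_{\rm rms}=\|A\|_F/\sqrt D$ for $D\times D$ matrices.

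Layer $j$ consists of an arbitrary fixed unitary followed by an error channel $\mathcal E_j$. Exhaustive RC, with ideal twirling gates, replaces $\mathcal E_j$ by its Pauli twirl. This acts on the GBV as a diagonal matrix $\Lambda_j$ with entries $\lambda_a^{(j)}=\operatorname{tr}[\Gamma_a\mathcal E_j(\Gamma_a)]$. The ideal output $\vec r_0$ therefore becomes $R\vec r_0$, where

$$
R=\tilde\Lambda_n\cdots\tilde\Lambda_1,\qquad\tilde\Lambda_j=W_j\Lambda_jW_j^T. \tag{2}
$$

The orthogonal matrix $W_j$ represents the ideal gates after layer $j$. Reference [1] treats $W_j=I$, which is equivalent in distribution to Clifford layers. In general the factors do not commute.

Following Ref. [1], $\theta_{\rm ch}$ is the Frobenius angle between $R$ and $I$, and $\theta_{\rm GBV}$ is the angle between $R\vec r_0$ and $\vec r_0\ne0$.

We call an error *isotropic* if $\mathcal E_j(\rho)=V_j\mathcal N_j(V_j^\dagger\rho V_j)V_j^\dagger$, with $\mathcal N_j$ any fixed channel and $V_j$ Haar random. Probabilities refer to the $V_j$, which are drawn once and are not averaged by RC. Let $\epsilon_j$ be the process infidelity of $\mathcal N_j$, and define

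$$
p_j=1-\frac{d^2}{D}\epsilon_j,\qquad p=\prod_jp_j,\qquad Y=\frac Rp-I.
$$

We assume $p_j>0$.

An error is *coherent of strength $\theta_j$* if $\mathcal N_j$ is conjugation by $U_j=e^{-i\theta_jH_j}$, where $H_j$ has spectral range two and $0<|\theta_j|<\pi/4$. This is the error model of Ref. [1]. It has $\epsilon_j=1-|\operatorname{tr}U_j|^2\le\sin^2\theta_j$.

### B. Exact mean-square anisotropy

*Result 1.* For independent isotropic errors in any circuit of any depth,

$$
\mathbb EY=0,\qquad\mathbb E\,Y^TY=\Delta^2I,\qquad\Delta^2=\prod_{j=1}^n\Bigl(1+\frac{v_j}{p_j^2}\Bigr)-1, \tag{3}
$$

where $v_j=\operatorname{Var}\lambda_a^{(j)}$ does not depend on $a$. Every channel satisfies

$$
v_j\le c_d\,\epsilon_j^2,\qquad c_d=\frac{2(d^2-8+4/D)}{D(d^2-9)}\le\frac{2.6}{d^2}, \tag{4}
$$

and $c_d$ is the best possible constant. For a coherent error, with $Z_j=U_j-(\operatorname{tr}U_j)I$,

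$$
v_j=\frac{(d^2-4+8/D)\,\epsilon_j^2+(d^2-6)|\operatorname{tr}Z_j^2|^2-6\operatorname{tr}[(Z_j^\dagger Z_j)^2]}{D(d^2-9)}. \tag{5}
$$

Consequently, whenever $\Delta^2<\delta$,

$$
\mathbb P\bigl[\theta_{\rm ch}\le\arcsin(\Delta/\sqrt\delta)\bigr]\ge1-\delta. \tag{6}
$$

The same bound holds for $\theta_{\rm GBV}$ of each fixed state. Appendices A and B give the derivation.

That the mean channel is depolarizing is standard [8], and the product form in Eq. (3) parallels the 2-design calculations of Refs. [4,5]. Fluctuations that shrink with dimension are familiar for gate fidelities [9] and random-matrix correlators [10,11]. Equations (4) and (5) supply the exact joint dependence on dimension and infidelity.

### C. The angle attains this value

For coherent errors, define

$$
\sigma_j=\frac{4\sqrt2\,\sin^2\theta_j}{d\cos2\theta_j},\qquad\sigma^2=\sum_j\sigma_j^2.
$$

*Result 2.* Let $N\ge3$, and let the errors be independent, isotropic and coherent. With $C$ a sufficiently large absolute constant, put

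$$
\xi^2=\frac{C\log d}{\delta\,d}\exp\bigl(2\sigma^2+4\sigma\sqrt{\log D}\bigr).
$$

If $\xi\Delta<1$, then in any circuit, with probability at least $1-\delta$,

$$
\frac{1-2\xi}{1+\xi\Delta}\le\frac{\tan\theta_{\rm ch}}{\Delta}\le\frac{1+\xi}{1-\xi\Delta}. \tag{7}
$$

The same statement holds for $\theta_{\rm GBV}$ of each fixed pure state, with

$$
\xi^2=\frac{C\log d}{\delta\,d\,p^2}\max_j\frac{\sin^2\theta_j}{\epsilon_j}.
$$

The proof is in Appendix D, which also shows that $\Delta^2\le e^{\sigma^2}-1$. Hence $\tan\theta_{\rm ch}/\Delta\to1$ in probability as $N\to\infty$ with $\sigma$ bounded. For weak errors, with $\theta=\max_j|\theta_j|$, Eq. (5) gives

$$
\log(1+\Delta^2)=\frac{2}{4^N}\sum_j\epsilon_j^2\,\bigl[1+O(\theta^2+2^{-N})\bigr]. \tag{8}
$$

Equations (7) and (8) are the law announced in the abstract. It is valid up to depths of order $4^N/\theta^4$, whereas Eq. (1) is small only for $n\ll1/(N\theta^4)$.

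The law also changes the interpretation. Reference [1] describes near-isotropy as a cumulative effect, but $\Delta$ increases with depth, and one twirled layer is already at angle $\sqrt2\,\epsilon/2^N$. The main cause of the suppression is that an isotropic error is spread over $4^N$ Pauli operators. Depth reduces only the ratio of the angle to the accumulated error $n\epsilon$.

### D. Worst-case states and correlated errors

The state bounds so far concern an input chosen independently of the noise. Allowing an adversarial choice costs a factor of order $\sqrt N$ in terms of $\theta$ (Appendix C).

*Result 3.* Let the errors be independent, isotropic and coherent, and suppose $u=\sigma\sqrt{\log(D/\delta)}\le1/10$. In any circuit, with probability at least $1-\delta$,

$$
\sup_{\vec r_0\ne0}\theta_{\rm GBV}\le\arcsin5u. \tag{9}
$$

For weak errors and fixed $\delta$, this is $O(\theta^2\sqrt{nN}/2^N)$.

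Independence excludes a static miscalibration that repeats in every layer. It can be dropped at the price of replacing $\sqrt n$ by $n$ (Appendices B and C).

*Result 4.* Let the $V_j$ have any joint distribution with Haar marginals. Then Eq. (6) and its state version hold with $\Delta$ replaced by

$$
\Delta_c=p^{-1}\sum_j\sqrt{v_j}. \tag{10}
$$

For coherent errors, put $\eta=\exp\bigl[\sqrt{2\log(2D/\delta)}\sum_j\sigma_j\bigr]-1$. If $\eta<1$, then with probability at least $1-\delta$, both $\theta_{\rm ch}$ and $\sup\theta_{\rm GBV}$ are at most $\arcsin\eta$.

Linear growth does occur. A repeated error with trivial gates gives $R=\Lambda_1^n$, whose logarithmic eigenvalue spread is exactly $n$ times that of one layer.

Table I evaluates the bounds for the depth and error strength of Ref. [1]. Even the bound for arbitrary correlations is smaller than the earlier bound for independent errors.

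**Table I.** Upper bounds on $\theta_{\rm ch}$ in radians at 95% confidence, for $n=20$ and $|\theta_j|\le0.05$. The new entries use Eq. (4) with $\epsilon_j\le\sin^2(0.05)$.

| Bound | $N=4$ | $N=10$ |
|---|---|---|
| Eq. (1), independent errors [1] | $0.05168$ | $0.073$ |
| Eq. (6), independent errors | $0.0045$ | $7.0\times10^{-5}$ |
| Eq. (10), arbitrary correlations | $0.021$ | $3.3\times10^{-4}$ |

## III. Finite sampling and local noise limit RC

### A. Finite sampling

Let $R_M$ be the average over $M$ independently sampled RC sequences. For independent isotropic coherent errors and any fixed unit vector $\hat r$, Appendix B gives

$$
\mathbb E\,\bigl|(R_M/p-I)\hat r\bigr|^2=\Delta^2+\frac{p^{-2}-1-\Delta^2}{M}. \tag{11}
$$

The case $M=1$ has the same distribution as the bare circuit. For $n\epsilon\ll1$, the second term dominates until $M\sim4^N/\epsilon$, so RC reduces the root-mean-square deviation by about $\sqrt M$. At $M=1000$ this factor is 32, consistent with the reduction of over 30 reported in Ref. [1].

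### B. Dephasing wall: a bound for every circuit

Suppose that fixed Pauli channels, such as dephasing, accompany independent isotropic errors. Let $\vec r_w$ be the output with the fixed channels alone. Reference [1] shows that the RC output agrees with the dephasing-only output up to $O(\sum_j\theta_j^2)$. Appendix B gives the nonperturbative estimate

$$
\mathbb E\,|\vec r_{\rm RC}/p-\vec r_w|^2\le\Delta^2|\vec r_0|^2. \tag{12}
$$

The residual is thus a rescaling, apart from an exponentially small part. It remains to ask whether a suitable circuit can make the local noise itself equally isotropic.

*Result 5.* Consider arbitrary unitary gates interleaved with $L$ Pauli channels, with error distributions $\pi_l$. Let $F_0=\prod_l\pi_l(I)$, and assume $R\ne0$. Then

$$
\sin^2\theta_{\rm ch}\ge F_0^2\sum_{l=1}^L\sum_{Q\ne I}\pi_l(Q)^2-\frac{(1-F_0)^2}{D}. \tag{13}
$$

The proof is in Appendix E. If each location has error probability $\epsilon$ spread over at most $k$ Pauli operators, it follows that

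$$
\sin^2\theta_{\rm ch}\ge L\epsilon^2\Bigl(\frac{F_0^2}{k}-\frac LD\Bigr). \tag{14}
$$

Single-qubit dephasing has $k=1$, and any twirled two-qubit error has $k\le15$. For $F_0$ bounded below and $L\ll4^N$, every circuit therefore has $\theta_{\rm ch}=\Omega(\epsilon\sqrt L)$. At the channel level, no choice of gates improves on the $\epsilon\sqrt L$ scaling found for random circuits [3–5]. Particular states may of course be tilted less.

## IV. Conclusion

For weak isotropic coherent errors, RC leaves an orientational deviation of $\epsilon\sqrt{2n}/2^N$ to leading order, in any circuit. This is exponentially below the previous bound, and its constant is exact. The suppression survives incoherent errors, adversarial inputs and arbitrary correlations between layers.

Isotropy over the whole register is a strong assumption, and Eq. (14) shows that isotropy on the support of each gate cannot replace it. On hardware dominated by local noise, the relevant limits are finite sampling and the dephasing wall.

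## Appendix A: Variance of a Pauli-Transfer Eigenvalue

We omit the layer index. We have $\lambda_a=\operatorname{tr}[G\mathcal N(G)]$, where $G=V^\dagger\Gamma_aV$ is a uniformly random traceless Hermitian involution. Its distribution does not depend on $a$.

*Moments of $G$.* Put $B_{kl}=|G_{kl}|^2$ and $x=G_{11}$. The variable $(1+x)/2$ has the $\mathrm{Beta}(d/2,d/2)$ distribution, so

$$
\mathbb Ex^2=\frac1{d+1},\qquad\mathbb Ex^4=\frac3{(d+1)(d+3)}.
$$

Given $x$, the law of $G$ is invariant under conjugation by $1\oplus U(d-1)$. The rest of the first row is therefore uniform on the sphere of radius $\sqrt{1-x^2}$ in $\mathbb C^{d-1}$. This gives

$$
\mathbb EB_{12}=\frac dD,\qquad\beta:=\mathbb EB_{12}B_{13}=\frac{\mathbb E(1-x^2)^2}{d(d-1)}=\frac{d+2}{D(d+3)},\qquad\mathbb EB_{12}^2=2\beta.
$$

The lower block $G'$, of size $m=d-1$, has $\operatorname{Tr}G'=-x$ and $\operatorname{Tr}G'^2=d-2+x^2$. The second Haar moment then yields

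$$
\mathbb E[B_{34}\mid x]=\frac{m\operatorname{Tr}G'^2-(\operatorname{Tr}G')^2}{m(m^2-1)}=\frac{d-1+x^2}{d(d-1)}.
$$

Multiply by $1-x^2=\sum_{l\ne1}B_{1l}$ and average. With $\gamma=\mathbb EB_{12}B_{34}$, we find

$$
2\beta+(d-3)\gamma=\frac{d^2+2d-2}{D(d+3)},\qquad\text{so}\qquad\gamma=\frac{d^2-6}{D(d^2-9)}.
$$

*Quadratic forms.* Let $Z$ be traceless and normal, with eigenvalues $z_k$. Set $m_2=\operatorname{tr}Z^\dagger Z$, $m_4=\operatorname{tr}[(Z^\dagger Z)^2]$ and $\kappa=\operatorname{tr}Z^2$. The matrix $B$ is symmetric and doubly stochastic, so in the eigenbasis of $Z$,

$$
\Phi(Z):=\operatorname{tr}(GZGZ^\dagger)=m_2-\frac1d\sum_{k\ne l}c_{kl}B_{kl},\qquad c_{kl}=\tfrac12|z_k-z_l|^2.
$$

Using $\sum_kz_k=0$, we obtain

$$
\begin{aligned}
S&=\sum_{kl}c_{kl}=d^2m_2,\\
S_1&=\sum_k\Bigl(\sum_lc_{kl}\Bigr)^2=\tfrac14d^3(m_4+3m_2^2),\\
S_2&=\sum_{kl}c_{kl}^2=\tfrac12d^2(m_4+2m_2^2+|\kappa|^2).
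\end{aligned}
$$

Thus $\mathbb E(m_2-\Phi)=d^2m_2/D$. Sorting pairs of index pairs by whether they share two, one or no indices gives

$$
d^2\,\mathbb E(m_2-\Phi)^2=4\beta S_2+4\beta(S_1-S_2)+\gamma(S^2-4S_1+2S_2),
$$

that is,

$$
\mathbb E(m_2-\Phi)^2=\frac{(d^4-7d^2-12)m_2^2+(d^2-6)|\kappa|^2-6m_4}{D(d^2-9)}.
$$

Subtract the squared mean, using $d^4(d^2-9)/D=d^4-8d^2-8-8/D$:

$$
\operatorname{Var}\Phi(Z)=\frac{(d^2-4+8/D)m_2^2+(d^2-6)|\kappa|^2-6m_4}{D(d^2-9)}\le c_d\,m_2^2. \tag{A1}
$$

The inequality uses $|\kappa|\le m_2$ and $m_4\ge m_2^2$. It is an equality when $Z$ has two eigenvalues of equal multiplicity.

As a check, take $Z$ to be a Pauli operator. Then $(1+D\,\mathbb E\Phi^2)/d^2=3(d^2-8)/[d^2(d^2-9)]$, which is the Haar-averaged operator stabilizer purity of Ref. [12].

*General channels.* Write the Kraus operators as $K_i=t_iI+A_i+iA_i'$, with $A_i$ and $A_i'$ traceless and Hermitian. The cross terms cancel in $\operatorname{tr}(GK_iGK_i^\dagger)$. Together with trace preservation, this gives

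$$
\lambda_a=1-\epsilon+\sum_i[\Phi(A_i)+\Phi(A_i')],\qquad\epsilon=1-\sum_i|t_i|^2=\sum_i\operatorname{tr}(A_i^2+A_i'^2).
$$

Since $\mathbb E\Phi=-m_2/D$, the mean is $1-d^2\epsilon/D$. The triangle inequality for standard deviations and Eq. (A1) give $\sqrt v\le\sqrt{c_d}\,\epsilon$, which is Eq. (4).

*Coherent errors.* Here $\lambda_a=1-\epsilon+\Phi(Z)$ with $Z=U-(\operatorname{tr}U)I$ and $m_2=\epsilon$. This proves Eq. (5) and the optimality of $c_d$. Because $m_4\le d\epsilon^2$,

$$
v\ge\frac{d^2-6d-4}{D(d^2-9)}\,\epsilon^2\ge\frac{\epsilon^2}{5D}\qquad(d\ge8). \tag{A2}
$$

Choose the global phase so that the eigenphases $\phi_k$ of $U$ lie in $[-|\theta|,|\theta|]$. Then

$$
\kappa=\frac1{2d^2}\sum_{kl}(z_k-z_l)^2=-\frac1{d^2}\sum_{kl}c_{kl}\,e^{i(\phi_k+\phi_l)},
$$

so $\epsilon\cos2\theta\le|\kappa|\le\epsilon$. Hence $v=(2\epsilon^2/d^2)[1+O(\theta^2+1/d)]$, which gives Eq. (8).

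## Appendix B: Composition of Twirled Layers

We repeatedly use the following fact. If $|x/c-y|\le\eta|y|$ with $c>0$ and $\eta<1$, then the angle between $x$ and $y$ is at most $\arcsin\eta$.

*Independent errors.* Appendix A shows that $\mathbb E\Lambda_j=p_jI$ and $\mathbb E\Lambda_j^2=(p_j^2+v_j)I$. Conjugation by $W_j$ preserves both identities. Averaging $R^TR$ from the innermost factor outward gives

$$
\mathbb ER=pI,\qquad\mathbb ER^TR=\prod_j(p_j^2+v_j)\,I.
$$

This proves Eq. (3). In particular, $\mathbb E\|Y\|_{\rm rms}^2=\mathbb E|Y\hat r|^2=\Delta^2$, and Markov's inequality gives Eq. (6).

*Correlated errors.* We telescope:

$$
R-pI=\sum_j\tilde\Lambda_n\cdots\tilde\Lambda_{j+1}(\tilde\Lambda_j-p_jI)\,p_{j-1}\cdots p_1.
$$

Each $\tilde\Lambda_k$ is a contraction, so $\|R-pI\|_{\rm rms}\le\sum_j\|\tilde\Lambda_j-p_jI\|_{\rm rms}$. The $j$th term has mean square $v_j$. Minkowski's inequality gives $\mathbb E\|Y\|_{\rm rms}^2\le\Delta_c^2$, and the same argument bounds $\mathbb E|Y\hat r|^2$. This proves the first part of Result 4.

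*Finite sampling.* For fixed coherent errors, the sampled sequences are independent orthogonal matrices with mean $R$. Their average applied to $\hat r$ has mean $R\hat r$ and total variance $(1-|R\hat r|^2)/M$. Averaging over the errors with $\mathbb E|R\hat r|^2=p^2(1+\Delta^2)$ gives Eq. (11).

*Additional Pauli noise.* Pauli channels commute with the twirling gates and with $\Lambda_j$. Layer $j$ therefore acts as $\Lambda_jT_j$, where the fixed contraction $T_j$ contains the ideal gate and the Pauli noise.

Let $x_0$ be the input GBV, $x_j=\Lambda_jT_jx_{j-1}/p_j$, and $e_j=\mathbb E|x_j-\mathbb Ex_j|^2$. Then $\mathbb Ex_n=\vec r_w$ and $|\mathbb Ex_j|\le|\vec r_0|$. Conditioning on $x_{j-1}$ gives

$$
e_j\le e_{j-1}+\frac{v_j}{p_j^2}\bigl(e_{j-1}+|\vec r_0|^2\bigr).
$$

Iterating from $e_0=0$ proves Eq. (12).

## Appendix C: Bounds Uniform in the Input State

We use two standard results.

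1. With the Hilbert–Schmidt metric, $SU(d)$ and its Cartesian powers have Ricci curvature $d/2$. By the Bakry–Émery criterion [13], an $\ell$-Lipschitz function $f$ satisfies
$$
\operatorname{Var}f\le\frac2d\,\mathbb E|\nabla f|^2,\qquad\mathbb Ee^{s(f-\mathbb Ef)}\le e^{s^2\ell^2/d}\quad(s\in\mathbb R). \tag{C1}
$$
2. For $A,B\succeq0$ and $q\ge1$, the Araki–Lieb–Thirring inequality [14] states that $\operatorname{Tr}[(BAB)^q]\le\operatorname{Tr}(B^{2q}A^q)$.

*One layer.* For a coherent error, $\lambda_a=\operatorname{tr}[G\mathcal S(G)]$, where $\mathcal S(G)=(UGU^\dagger+U^\dagger GU)/2$. The map $\mathcal S$ is self-adjoint with eigenvalues $\cos(\phi_k-\phi_l)\in[\cos2\theta,1]$. Hence $\lambda_a\ge\cos2\theta$ and $\|\mathcal S-\cos^2\theta\|\le\sin^2\theta$.

Move $V$ at unit speed, and denote derivatives by a dot. Then $\|\dot G\|_F\le2$, $\|G\|_F=\sqrt d$ and $\operatorname{tr}(\dot GG)=0$, so

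$$
|\dot\lambda_a|=2\bigl|\operatorname{tr}[\dot G\,(\mathcal S-\cos^2\theta)(G)]\bigr|\le\frac{4\sin^2\theta}{\sqrt d}.
$$

Put $\mu_j=\mathbb E\log\lambda_a^{(j)}$ and $\Xi_j=\log\tilde\Lambda_j-\mu_jI$. All eigenvalues of $\Xi_j$ have the same law, and its eigenvectors are deterministic. Applying Eq. (C1) to $\log\lambda_a^{(j)}$ therefore gives

$$
\mathbb Ee^{s\Xi_j}\preceq e^{s^2\sigma_j^2/2}\,I. \tag{C2}
$$

*Independent layers.* We control the product through Schatten moments, as in Ref. [15], after a complex deformation of the kind used in Ref. [16]. Define

$$
\Psi(z)=e^{z\Xi_n}\cdots e^{z\Xi_1}.
$$

Then $\Psi(0)=I$ and $R=e^{\sum_j\mu_j}\Psi(1)$. For any matrix $A$, the Araki–Lieb–Thirring inequality gives

$$
\operatorname{Tr}|e^{z\Xi_j}A|^{2q}\le\operatorname{Tr}\bigl[e^{2q(\operatorname{Re}z)\Xi_j}(AA^\dagger)^q\bigr].
$$

Removing one layer at a time with Eq. (C2), we obtain

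$$
\mathbb E\operatorname{Tr}|\Psi(z)|^{2q}\le D\,e^{2q^2|z|^2\sigma^2}\qquad(q\ge1). \tag{C3}
$$

Cauchy's formula reads

$$
\Psi(1)-I=\frac1{2\pi i}\oint_{|z|=1/u}\frac{\Psi(z)}{z(z-1)}\,dz.
$$

Choose $2q=\log(D/\delta)>2$, so that $q\sigma^2/u^2=1/2$. The triangle inequality for the norm $(\mathbb E\operatorname{Tr}|\cdot|^{2q})^{1/2q}$ yields

$$
\bigl(\mathbb E\|\Psi(1)-I\|^{2q}\bigr)^{1/2q}\le D^{1/2q}\,e^{1/2}\frac u{1-u}.
$$

By Markov's inequality, $\|\Psi(1)-I\|\le e^{3/2}u/(1-u)\le5u$, except with probability $De^{-2q}=\delta$. This proves Result 3.

*Correlated layers.* Deterministically, $\|\Psi(1)-I\|\le\exp(\sum_j\|\Xi_j\|)-1$. Let $\Sigma=\sum_j\sigma_j$ and $w_j=\sigma_j/\Sigma$. For $s>0$, we have $e^{s\|\Xi\|}\le\operatorname{Tr}(e^{s\Xi}+e^{-s\Xi})$. Convexity and Eq. (C2) then give

$$
\mathbb Ee^{s\sum_j\|\Xi_j\|}\le\sum_jw_j\,\mathbb Ee^{s\|\Xi_j\|/w_j}\le2D\,e^{s^2\Sigma^2/2}.
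$$

Hence $\sum_j\|\Xi_j\|\le\Sigma\sqrt{2\log(2D/\delta)}$ with probability at least $1-\delta$. Since $\|\cdot\|_{\rm rms}\le\|\cdot\|$, this completes Result 4.

## Appendix D: Concentration of the Angles

Here $C$ denotes an absolute constant that may change from line to line. Equation (4) and $p_j\ge\cos2\theta_j$ imply $v_j/p_j^2\le\sigma_j^2$, so

$$
\sum_jv_j/p_j^2\le\Delta^2\le e^{\sigma^2}-1.
$$

*Gradient of one layer.* Let $E=VUV^\dagger$ and $\alpha_Q=\operatorname{tr}(QE)$. The twirl applies the Pauli operator $Q$ with probability $\pi(Q)=|\alpha_Q|^2$. Take $\dot V=iXV$ with $\|X\|_F=1$, so that $\dot E=i[X,E]$.

Any multiple of the identity can be subtracted from $E$ in this commutator. We have $\|Z\|_F^2=d\epsilon$ and, with centered eigenphases, $\|U-\cos\theta\,I\|\le|\sin\theta|$. Therefore

$$
\|\dot E\|_F^2\le4\min(d\epsilon,\sin^2\theta),\qquad|\dot\alpha_Q|=|\operatorname{tr}(X[E,Q])|\le2\sqrt{\epsilon/d}.
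$$

For $Q\ne I$, the coefficient $\alpha_Q$ has mean zero. By Eq. (C1), its real and imaginary parts are sub-Gaussian with variance parameter $8\epsilon/d^2$. The maximum $\alpha_*=\max_{Q\ne I}|\alpha_Q|$ thus obeys

$$
\mathbb E\alpha_*^2\le C\epsilon\,\frac{\log d}{d^2}. \tag{D1}
$$

The eigenvalues $\lambda_a$ are the Walsh–Hadamard transform of $\pi$, and $\dot\alpha_I=0$. Parseval's identity and $\sum_Q|\dot\alpha_Q|^2=\|\dot E\|_F^2/d$ give, uniformly in $X$,

$$
\|\dot\Lambda\|_F^2=d^2\sum_Q\dot\pi(Q)^2\le16\,d\,\alpha_*^2\min(d\epsilon,\sin^2\theta). \tag{D2}
$$

*Channel angle.* Let $f=\|Y\|_{\rm rms}$ and $\tau=\operatorname{Tr}Y/D$. Then

$$
\tan\theta_{\rm ch}=\frac{\sqrt{f^2-\tau^2}}{1+\tau},\qquad\mathbb Ef^2=\Delta^2,\qquad\mathbb E\tau=0. \tag{D3}
$$

Let $A_+$ and $A_-$ be the products of $\tilde\Lambda_k/p_k$ over $k>j$ and $k<j$. When only $V_j$ varies,

$$
|\dot f|,\ |\dot\tau|\le\|\dot Y\|_{\rm rms}\le\|A_+\|\,\|A_-\|\,\|\dot\Lambda_j\|_{\rm rms}/p_j.
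$$

The three factors depend on disjoint sets of layers. Jensen's inequality gives $e^{\mu_k}\le p_k$, so Eq. (C3) at $z=1$ applies to each of $A_\pm$. With $q=1+\sqrt{\log D}/\sigma$,

$$
\mathbb E\|A_+\|^2\;\mathbb E\|A_-\|^2\le D^{2/q}e^{2q\sigma^2}\le e^{2\sigma^2+4\sigma\sqrt{\log D}}.
$$

Equations (D1), (D2) and (A2) give $\mathbb E\sup_X\|\dot\Lambda_j\|_{\rm rms}^2\le Cv_j\log d$. Summing over $j$ in Eq. (C1), and taking the constant in $\xi$ large enough, we find

$$
\operatorname{Var}f,\ \operatorname{Var}\tau\le\delta\,\xi^2\Delta^2/3. \tag{D4}
$$

Moreover, $\mathbb E(f-\Delta)^2=2\Delta(\Delta-\mathbb Ef)\le2\operatorname{Var}f$. Markov's inequality for $(f-\Delta)^2+\tau^2$ shows that $|f-\Delta|$ and $|\tau|$ are both at most $\xi\Delta$ with probability at least $1-\delta$. Inserting $f-|\tau|\le\sqrt{f^2-\tau^2}\le f$ into Eq. (D3) proves Eq. (7).

*State angle.* For a pure state, put $\hat r=\vec r_0/\sqrt{d-1}$, $f=|Y\hat r|$ and $\tau=\hat r^TY\hat r$. Equation (D3) then holds for $\theta_{\rm GBV}$.

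The vector $W_j^T\tilde\Lambda_{j-1}\cdots\tilde\Lambda_1\vec r_0$ is the GBV of a physical state, so its entries have modulus at most one. Since $\dot\Lambda_j$ is diagonal and the later layers are contractions,

$$
|\dot Y\hat r|^2\le\frac{\|\dot\Lambda_j\|_F^2}{p^2(d-1)}.
$$

Using the second entry of the minimum in Eq. (D2), together with Eqs. (D1) and (A2),

$$
\mathbb E\sup_X|\dot Y\hat r|^2\le\frac{Cv_j\log d}{p^2}\,\frac{\sin^2\theta_j}{\epsilon_j}.
$$

This gives Eq. (D4) with the second choice of $\xi$, and the rest of the argument is unchanged.

## Appendix E: Lower Bound for Local Noise

Move all errors to the end of the circuit. The accumulated error is a mixture of unitaries $E_s$ with weights $w_s$, one for each pattern $s$ of Pauli faults. Its normalized Choi matrix is $\chi=\sum_sw_s|E_s\rangle\langle E_s|$, where $\langle E|E'\rangle=\operatorname{tr}(E^\dagger E')$.

The process fidelity $F=\langle I|\chi|I\rangle$ is at least $F_0$. For a unital channel, $d^2F=1+\operatorname{Tr}R$ and $d^2\operatorname{Tr}\chi^2=1+\|R\|_F^2$. Since $\|R\|_F^2\le d^2$,

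$$
\sin^2\theta_{\rm ch}=\frac{\|R\|_F^2-(\operatorname{Tr}R)^2/D}{\|R\|_F^2}\ge\operatorname{Tr}\chi^2-F^2-\frac{(1-F)^2}{D}.
$$

Let $\Pi$ project onto the orthogonal complement of $|I\rangle$. Then

$$
\operatorname{Tr}\chi^2-F^2\ge\operatorname{Tr}[(\Pi\chi\Pi)^2]=\sum_{s,s'}w_sw_{s'}\,|\langle E_s|\Pi|E_{s'}\rangle|^2.
$$

All terms are nonnegative, so we may keep only those with $s=s'$ and exactly one fault. If that fault is $Q$ at location $l$, then $E_s$ is unitarily conjugate to $Q$ and hence traceless. Thus $\langle E_s|\Pi|E_s\rangle=1$, and the weight satisfies $w_s\ge F_0\pi_l(Q)$. This proves Eq. (13).

Equation (14) follows from $\sum_{Q\ne I}\pi_l(Q)^2\ge\epsilon^2/k$ and $1-F_0\le L\epsilon$.
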